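\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
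\newcommand{\bV}{\mathbb{V}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\hI}{\hat{I}}
\newcommand{\Wa}{W_{\mathrm{a}}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Elliptic Harish-Chandra bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a simple simply connected group $G$, a complex elliptic curve $E$ and a non-torsion point $\hbar$ of $E$ we construct a monoidal category of elliptic Harish-Chandra bimodules. These categories form a flat family whose fiber at $\hbar=0$ is the category of quasi-coherent sheaves on the stack of semistable $G$-bundles on $E$. Representations of the quantum loop algebra give objects of this category, fully faithfully for generic parameters, and parabolic restriction takes their $R$-matrices to those of Felder's elliptic quantum group. This gives, in every type, the interpretation of Felder's quantum group anticipated by Kalmykov and Safronov.
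\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Dynamical quantum groups and Harish-Chandra bimodules}

Let $G$ be a simple simply connected complex group with a Borel subgroup $B$ and a maximal torus $H$. The basic solutions of the dynamical Yang--Baxter equation are rational, trigonometric or elliptic. Kalmykov and Safronov \cite{KS} explained the first two kinds by a pair of monoidal functors
\[\Rep_q(G)\longrightarrow \HC_q(G)\xrightarrow{\ \res^{\gen}\ }\HC_q(H)^{\gen}.\]
The category $\HC_q(G)$ of Harish-Chandra bimodules quantizes the stack $[G/G]$, or $[\g^*/G]$ in the rational case, and $\res^\gen$ is parabolic restriction at generic weights. These two stacks classify semistable $G$-bundles on a nodal and a cuspidal cubic. The same authors expected that Felder's elliptic quantum group \cite{Felder} has a similar origin in the correspondence
\[\Bun_G(E)\longleftarrow\Bun_B(E)\longrightarrow\Bun_H(E)\]
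for a smooth cubic $E$.

The missing ingredient is the middle category. There is no evident elliptic analogue of the enveloping algebra: the stack $G_E$ of semistable bundles has a projective moduli space $\fc$, and so has no nonconstant functions. The theory of shifted Poisson structures \cite{CPTVV} gives an abstract quantization over formal power series in $\hbar$. We are not aware of an earlier construction at finite $\hbar$.

\subsection*{The elliptic category}

Write $E=\C^\times/p^\Z$ with $p=e^{2\pi i\tau}$, $|p|<1$, and put $q=e^{\pi i\hbar}$. We let $\hbar$ range over the set
\[S=\{0\}\cup\bigl(\C\setminus(\Q+\Q\tau)\bigr),\]
so that a nonzero $\hbar$ is a non-torsion point of $E$. Our main result combines Theorems \ref{thm:local}, \ref{thm:classical} and \ref{thm:abelian}.

\begin{theorem}
For $\hbar\in S$ there is a monoidal abelian category $\HC^\el_\hbar(G)$, generated by a rigid monoidal category $\cP_\hbar$ whose morphisms are the sections of coherent sheaves on $\fc$, with the following properties.
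\begin{enumerate}
\item The categories form a flat family: $\HC^\el_\hbar(G)$ is generated by objects defined over all of $S$, and their sheaves of morphisms are flat over $S$ and commute with specialization.
\item There is a monoidal equivalence $\HC^\el_0(G)\cong\QCoh(G_E)$.
\item Locally on $\fc$, the sheaves of morphisms are those between free quantum Harish-Chandra bimodules for a pseudo-Levi subgroup of $G$.
\end{enumerate}
\end{theorem}

\subsection*{Felder's quantum group}

For general $\g$ the elliptic dynamical quantum group is the twist of the quantum loop algebra $\U_q(L\g)$ by the affine fusion operator \cite{FR,JKOS,ES}. For $\mathfrak{sl}_n$ this recovers Felder's $R$-matrix up to gauge \cite{Moura}. The following combines Theorems \ref{thm:res}, \ref{thm:felder} and \ref{thm:full}.

\begin{theorem}
There is a faithful monoidal functor of parabolic restriction $\res^\gen\colon\cP_\hbar\to\HC^\el_\hbar(H)^\gen$. Suppose $|q|\neq1$, and let $\cC$ be a rigid monoidal full subcategory of finite-dimensional $\U_q(L\g)$-modules with countably many isomorphism classes. For all $p$ outside a countable set there is a fully faithful monoidal functor $\cC\to\cP_\hbar$, and the composite
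\[\cC\longrightarrow\cP_\hbar\xrightarrow{\ \res^\gen\ }\HC^\el_\hbar(H)^\gen\]
is the fiber functor of the elliptic dynamical quantum group.
\end{theorem}

Thus representations of the quantum loop algebra are quantized vector bundles on $G_E$. Their spectral parameter becomes a point of $E$ (Proposition \ref{prop:periodic}), and the elliptic $R$-matrices are morphisms between these bundles.

\subsection*{Method and earlier work}

Li and Nadler \cite{LN} cover $G_E$ by adjoint quotients $[G_I/G_I]$ of reductive subgroups of the loop group. We quantize the gluing data for this cover. Open subsets cannot be used for the gluing, because the tensor product translates supports by multiples of $\hbar$ and the resulting singular hypersurfaces may be dense. We therefore glue meromorphically and impose a regularity condition along each hypersurface separately.

Several ideas come from elsewhere. Treating Harish-Chandra bimodules as functors evaluated on Verma modules goes back to Bernstein and Gelfand \cite{BG}. The description of their morphisms in finite type as invariants of the dynamical Weyl group \cite{TV,EVWeyl} is due to Khoroshkin, Nazarov and Vinberg \cite{KNV} and, for quantum groups, to Balagovi\'c \cite{Bal}. We reprove it in a form that is uniform in $q$. Proposition \ref{prop:levi} is an integral form of the composition formula for dynamical twists \cite{DM,EE}. The analytic properties of affine fusion operators were studied by Etingof and Moura \cite{EM}. Other constructions of elliptic quantum groups and their representations are given in \cite{AO,GTL}.

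We treat only semistable bundles and non-torsion $\hbar$; for recent work in the torsion regime see \cite{AF,Vu}. We construct parabolic restriction only at generic weights, which is the part that produces dynamical quantum groups.

\section{Background}

In this section we fix notation and state the known results that we use.

\subsection{Roots and walls}

Let $\Lambda$ and $Q^\vee$ be the character and cocharacter lattices of $H$. We identify $\h$ with $\h^*$ by the invariant form for which short roots have square length $2$. Let $\hI$ be the set of nodes of the untwisted affine Dynkin diagram, with simple roots $\alpha_i\in\Lambda\oplus\Z\delta$. A bar denotes the projection to $\Lambda$, and $\alpha_i^\vee\in Q^\vee$ is the coroot of $\bar\alpha_i$. A \emph{root} always means a real affine root. A subset $I\subset\hI$ determines a root system $\Phi_I$ and a subgroup $W_I$ of the affine Weyl group $\Wa$. Both are finite if $I$ is proper.

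For $x\in H$ put $x^{\mu+n\delta}=\mu(x)p^{-n}$. The group $\Wa$ acts on $H$ by $s_i(x)=x\cdot\alpha_i^\vee(x^{\alpha_i})^{-1}$. The quotient
\[\fc=H/\Wa=(E\otimes Q^\vee)/W\]
is a weighted projective space \cite{Looijenga}. For proper $I$ choose $\xi_I\in Q^\vee\otimes\Q$ with $\bar\alpha_i(\xi_I)=\delta_{i0}$ for $i\in I$. In the coordinate $x_I=xp^{-\xi_I}$ the action of $W_I$ is linear. For $\mu\in\Lambda$ put $q^{2\mu}=\exp(2\pi i\hbar\mu)\in H$.

Choose $d$ with $(\Lambda,\Lambda)\subset\frac1d\Z$. Let $\cA$ be the ring of rational functions of $q^{1/d}$ whose poles in $\C^\times$ are roots of unity other than $1$. We work over one of two bases $T$:
\begin{itemize}
\item $T=S$, with coefficient ring $k=\cA$. Functions on open subsets of $H\times S$ are germs of functions on $H\times\C$.
\item $T=\{\hbar\}$ with $0\neq\hbar\in S$, and $k=\C$.
\end{itemize}
A \emph{divisor} is an irreducible germ of a hypersurface at a point of $H\times T$. A \emph{general} point of a divisor is one outside countably many proper analytic subsets.

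For a root $\beta$ put $q_\beta=q^{(\beta,\beta)/2}$. The \defterm{$\beta$-wall of index $n\in\Z$} is the hypersurface $x^\beta=q_\beta^{2n}$. The set of $\beta$-walls is stable under the shifts $x\mapsto xq^{2\mu}$. Walls of bounded index form a locally finite family. Since $\hbar$ is not torsion, a divisor lies in the walls of at most one pair $\pm\beta$. A divisor is \defterm{$I$-admissible} if it lies in no wall of a root outside $\Phi_I$.

A proper subset $I$ is \defterm{adapted} to a point $(x,\hbar)$ if all walls through this point belong to roots in $\Phi_I$ and the stabilizer of $x$ lies in $W_I$.

\begin{lm}\label{lm:adapted}
Every $\Wa$-orbit in $H\times S$ contains a point with an adapted subset.
\end{lm}
\begin{proof}
Choose a $\Q$-linear map $\pi\colon\C\to\Q$ with $\pi(1)=\pi(\hbar)=0$ and $\pi(\tau)=-1$. Sending $\exp(2\pi i\xi)$ to $\pi(\xi)$ defines a map $H\to Q^\vee\otimes\Q$, equivariant for the usual affine action of $\Wa$. It takes a $\beta$-wall into the affine hyperplane $\beta=0$. Move $x$ so that its image lies in the closed fundamental alcove, and let $I$ be the set of simple roots vanishing there.
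\end{proof}

\subsection{Quantum groups}

We use the conventions of \cite{Lusztig,KS}. Let $\U_I$ be generated by $E_i,F_i,K_i^{\pm1}$ for $i\in I$. A \defterm{$\U_I$-module} is a $\Lambda$-graded free $k$-module of finite rank on which $E_i$ and $F_i$ act with degrees $\pm\bar\alpha_i$ and satisfy the relations of the quantum group, with $K_i=q^{(\mu,\bar\alpha_i)}$ on vectors of weight $\mu$. For $I=\hI$ these are the finite-dimensional type $1$ modules over $\U_q(L\g)$, which we call \defterm{loop modules}. For $z\in\C^\times$ the loop module $V(z)$ is obtained from $V$ by the substitution $E_0\mapsto zE_0$, $F_0\mapsto z^{-1}F_0$.

For proper $I$ let $G_I$ be the reductive subgroup of the loop group generated by $H$ and the root subgroups of $\Phi_I$. Evaluation at $1$ identifies it with a pseudo-Levi subgroup of $G$, and $\U_I$-modules are the representations of its quantum group. Each is a direct sum of the highest weight modules $L_\nu$, and spaces of homomorphisms commute with specialization of $q$.

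Every $L_\nu$ is a summand of a loop module defined over $\cA$. Indeed, the fundamental loop modules have $\cA$-forms \cite{Kashiwara}. Every irreducible representation of $G$, hence of $G_I$, occurs in a tensor product of these, and multiplicities depend only on characters.

For $\hbar\neq0$ write locally $x^\gamma=q^{2(\lambda+\rho,\gamma)}$ for an affine weight $\lambda$. Let $M^I_x$ be the Verma module over $\U_I$ with highest weight $\lambda$. Nothing below depends on the choice of $\lambda$. The Shapovalov determinant \cite{Joseph,Damiani} and the quantum Casimir operator give the following.
\begin{itemize}
\item[(V)] Let $D$ be a divisor other than $\hbar=0$. Over the function field of $D$ the module $M^I_x$ is irreducible, unless $D$ lies in a $\beta$-wall with $\beta\in\Phi_I$. In that case the weight of every singular vector differs from $\lambda$ by a multiple of $\beta$.
\end{itemize}

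\subsection{Fusion}

Let $\cM$ be the following meromorphic version of $\HC_q(H)$. Its objects are $\Lambda$-graded free $k$-modules of finite rank. Its morphisms are weight-preserving maps depending meromorphically on a point of $H\times T$, and their tensor product is
\[(f\boxtimes g)(x)=f(xq^{2h^{(2)}})\otimes g(x),\]
where $h^{(2)}$ is the weight in the second factor. We also use morphisms defined over open subsets.

Let $V$ be a $\U_I$-module. For generic $x$ and $v\in V[\mu]$ there is a unique intertwiner
\[\Phi^v\colon M^I_{xq^{2\mu}}\longrightarrow V\otimes M^I_x\]
with \emph{expectation value} $v$. This means that $v$ is the matrix coefficient between the highest weight vectors. For $I=\hI$ the target has to be completed. The \defterm{fusion operator} $F^I_{V,V'}(x)$ sends $v\otimes v'$ to the expectation value of $(1\otimes\Phi^{v'})\Phi^v$.

For proper $I$ it is a rational function, and it makes the forgetful functor from $\U_I$-modules to $\cM$ monoidal \cite{EVExchange}. Accordingly, for morphisms $f,g$ in $\cM$ between $\U_I$-modules we put
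\[f\otimes_Ig=F^I\circ(f\boxtimes g)\circ(F^I)^{-1}.\]
For $I=\hI$ we replace $V$ by $V(z)$ and obtain a power series $F(x,z)$ with the same formal properties. It satisfies the equation \cite{ABRR,JKOS,ES}
\begin{equation}\label{eq:ABRR}
F(x,z)=\cR_0(z)\,(1\otimes\vartheta)\,F(x,p^{-1}z)\,(1\otimes\vartheta)^{-1},\qquad \vartheta|_{V'[\nu]}=x^{-\nu}q^{-(\nu,\nu)},
\end{equation}
where $\cR_0$ is the universal $R$-matrix with its Cartan factor removed. The same equation holds for proper $I$, with $x_I$ in place of $x$ and without $z$. It shows that $F^I=1$ at $\hbar=0$.

\subsection{Dynamical Weyl groups}

Suppose $\langle\lambda,\alpha_i^\vee\rangle$ is a large integer. Then $\Phi^v$ restricts to an intertwiner between the Verma submodules with reflected highest weights. Its expectation value is denoted by $A_i(x)v$. We need the following facts from \cite{EVWeyl}.
\begin{itemize}
\item[(W1)] The operator $A_i\colon V[\mu]\to V[s_i\mu]$ is a rational function of $x^{\alpha_i}$ and depends only on the $\U_{\{i\}}$-module $V$. The poles of $A_i^{\pm1}$ lie on $\alpha_i$-walls. At $\hbar=0$ it is the action of a lift of $s_i$ to $G_{\{i\}}$.
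\item[(W2)] The $A_i$ satisfy the braid relations, and so define operators $A_w$. The product $A_i(s_ix)A_i(x)$ acts on $V[\mu]$ by a scalar function which depends only on $\mu$ and equals $1$ for $\mu=0$.
\item[(W3)] For $i\in I$ we have $A_i(x)F^I(x)=F^I(s_ix)(A_i\boxtimes A_i)(x)$.
\item[(W4)] Put $t=x^{\alpha_i}$ and $q_i=q_{\alpha_i}$. On the zero weight space of the irreducible $\U_{\{i\}}$-module of dimension $2m+1$,
\[A_i=(-1)^m\prod_{j=1}^m\frac{q_i^{j}t-q_i^{-j}}{q_i^{-j}t-q_i^{j}}.\]
\end{itemize}
A morphism $f$ is \defterm{$W_I$-equivariant} if $f(s_ix)A_i(x)=A_i(x)f(x)$ for all $i\in I$. By (W2) this is invariance under an action of $W_I$. By (W3) it is preserved by $\otimes_I$.

\subsection{Semistable bundles}\label{sect:bundles}

The stack $G_E$ has a good moduli space $\chi\colon G_E\to\fc$ \cite{Laszlo,FGL}. In particular $\chi_*$ is exact and preserves coherence. A holomorphic loop $g\colon\C^\times\to G$ defines the $G$-bundle on $E$ with multiplier $g$. The assignment $g\mapsto p^{\xi_I}g$ gives an analytic map $[G_I/G_I]\to\Bun_G(E)$. These are the charts of \cite{LN}.

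If $I$ is adapted to $(x,0)$, the chart is \'etale at $x_I$ and induces an isomorphism of automorphism groups there. Both groups are generated by $H$, the root subgroups with $x^\beta=1$, and lifts of the stabilizer of $x$. By Luna's fundamental lemma the chart is then an isomorphism over small neighborhoods of the images of $x$ in $H/W_I$ and $\fc$.

A loop module $V$ over $\cA$ specializes at $\hbar=0$ to a representation of the loop group which factors through a group of jets. It defines a vector bundle $\cV$ on $G_E$, given in each chart by the $G_I$-module $V$.

\section{Regular morphisms}

In this section we single out the morphisms in $\cM$ that come from Harish-Chandra bimodules for $G_I$, and compare them for different $I$.

Let $I$ be proper. Generically the intertwiners $\Phi^v$ give a decomposition
\[V\otimes M^I_x=\bigoplus_\mu V[\mu]\otimes M^I_{xq^{2\mu}}.\]
So a morphism $f\colon V\to V'$ in $\cM$ induces a meromorphic family of intertwiners $f_M\colon V\otimes M^I_x\to V'\otimes M^I_x$.

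\begin{defn}
If $D$ lies in a wall of a root in $\Phi_I$, we say that $f$ is \defterm{$I$-regular along $D$} if the matrix coefficients of $f_M$ have no pole along $D$. Along any other divisor, $I$-regularity means that $f$ has no pole.
\end{defn}

Maps of $\U_I$-modules are regular and equivariant. Sums and composites of regular morphisms are regular.

\subsection{Change of Levi subgroup}

\begin{prop}\label{prop:levi}
Let $J\subset I$ with $J$ proper. Let $D$ be a divisor that lies in no wall of a root in $\Phi_I\setminus\Phi_J$. Then $F^I(F^J)^{-1}$ and its inverse are $J$-regular along $D$. For $I=\hI$ we assume that $T$ is a point, and the statement holds coefficientwise in $z$.
\end{prop}
\begin{proof}
Along $\hbar=0$ both fusion operators equal $1$, so we exclude this divisor. We may assume that $J$ is empty or that $D$ lies in a wall of $\Phi_J$. The remaining case follows by applying the case of the empty set to $F^I$ and $F^J$ separately.

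We work over the discrete valuation ring of $D$. Let $N=V''\otimes M^J_x$ for a $\U_J$-module $V''$, and let $\Ind N$ be its parabolic induction to $\U_I$. It has a finite filtration by Verma modules. It is also graded by \emph{depth}, the number of generators $F_j$ with $j\notin J$, and its depth zero part is $N$. Over the fraction field the intertwiners $\Phi^v$ assemble into a map
\[\Psi_{V,N}\colon\Ind(V\otimes N)\longrightarrow V\otimes\Ind N,\]
natural in $N$, whose depth zero component on $V\otimes N$ is the identity.

We claim that $\Psi_{V,N}$ has no pole. Otherwise let $e>0$ be the least depth for which the component $\Psi_e\colon V\otimes N\to V\otimes(\Ind N)_e$ has one. This component is a $\U_J$-map with finitely generated source, so it has a nonzero leading coefficient $\bar\Psi_e$ over the residue field. For $j\notin J$ the element $E_j$ kills $V\otimes N\subset\Ind(V\otimes N)$, which gives
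\[(E_j\otimes1)\Psi_{e-1}+(K_j\otimes E_j)\Psi_e=0.\]
Hence $(1\otimes E_j)\bar\Psi_e=0$. The second tensor factors in the image of $\bar\Psi_e$ therefore span a nonzero $\U_J$-submodule of depth $e$ killed by all these $E_j$. It has nonzero image in some Verma subquotient of $\Ind N$, and this image contains a singular vector of depth $e$. This contradicts (V).

The depth zero component of $(1\otimes\Psi_{V',M^J_x})\Psi_{V,V'\otimes M^J_x}$ is thus an endomorphism of $V\otimes V'\otimes M^J_x$ without a pole. It sends the $\U_J$-singular vector with expectation value $F^J(v\otimes v')$ to the one with expectation value $F^I(v\otimes v')$. So it equals $f_M$ for $f=F^I(F^J)^{-1}$. Finally, $1-f$ strictly raises the weight in $V$. It is nilpotent, or $z$-adically nilpotent if $I=\hI$, so $f^{-1}=\sum_n(1-f)^n$ is regular too.
\end{proof}

\subsection{Trace functions}

\begin{lm}\label{lm:rankone}
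Let $f$ be an $s_i$-equivariant Laurent polynomial with values in $V[0]$. Let $f_m$ be its component in the $\U_{\{i\}}$-isotypic part of dimension $2m+1$. Choose $\omega\in\Lambda$ with $\langle\omega,\alpha_i^\vee\rangle=1$. Then
\[f_m=g_m\cdot x^{-m\omega}\prod_{j=1}^m(q_i^{-j}t-q_i^{j}),\]
where $g_m$ is a Laurent polynomial invariant under the ordinary action of $s_i$.
\end{lm}
\begin{proof}
The numerator and denominator in (W4) are coprime, so $f_m$ is divisible by the denominator. A direct substitution shows that the displayed factor transforms under $s_i$ by the scalar in (W4).
\end{proof}

For proper $I$ let $\Gamma_I(V)$ be the sheaf on $(H/W_I)\times T$ of $W_I$-equivariant holomorphic functions with values in $V[0]$. To a $\U_I$-map $\varphi\colon L\to L\otimes V$ we attach the \defterm{trace function} $\Tr_L(\varphi\, x_I)$.

Trace functions come from natural transformations. Let $N$ be a module of the form $V''\otimes M^I_x$. Compose the inverse double braiding of $L\otimes N$ with $\varphi\otimes1$, and take the left quantum trace over $L$. This gives an intertwiner
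\[u_\varphi\colon N\longrightarrow V\otimes N,\]
natural in $N$ and holomorphic for $\hbar\neq0$. On a Verma module only the Cartan parts of the two $R$-matrices contribute to the expectation value, which is therefore $\Tr_L(\varphi\, x_I)$. Naturality with respect to Verma submodules shows that this function is equivariant.

\begin{prop}\label{prop:traces}
Trace functions identify
\begin{equation}\label{eq:coend}
\bigoplus_\nu\Hom_{\U_I}(L_\nu,L_\nu\otimes V)
\end{equation}
with the module of $W_I$-equivariant Laurent polynomials with values in $V[0]$. The sheaf $\Gamma_I(V)$ is the coherent analytic sheaf associated with this module. For $T=S$ it is flat over $S$. Its fiber at $\hbar\neq0$ is the sheaf $\Gamma_I(V)$ for the base $\{\hbar\}$. Its fiber at $\hbar=0$ is, by restriction to $H$, the sheaf associated with the module of covariants $G_I\to V$.
\end{prop}
\begin{proof}
Taking the matrix coefficient at the highest weight vector identifies $\Hom_{\U_I}(L_\nu,L_\nu\otimes V)$ with the set of $v\in V[0]$ killed by $E_i^{\langle\nu,\alpha_i^\vee\rangle+1}$ for all $i\in I$. The corresponding trace function is $x_I^\nu v$ plus lower terms. This proves injectivity, also after specialization.

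Let $x_I^\nu v$ be a term of an equivariant Laurent polynomial with $\nu$ maximal in the dominance order. By Lemma \ref{lm:rankone} the component $v_m$ vanishes unless $m\leq\langle\nu,\alpha_i^\vee\rangle$. So $\nu$ is dominant and $v$ satisfies the condition above. Subtract the corresponding trace function and repeat. The process stops, because only finitely many dominant weights lie below a given one.

After clearing denominators, equivariance is the kernel condition for a map of finitely generated $k[H]^{W_I}$-modules. So it commutes with the flat passage to analytic local rings. The module \eqref{eq:coend} is free over $k$ and commutes with specialization. At $\hbar=0$ it is the module of covariants, by the Peter--Weyl theorem.
\end{proof}

Note that \eqref{eq:coend} is the space of invariants in $\cO_q(G_I)\otimes V$, where $\cO_q(G_I)$ is the coend algebra. It is thus the space of maps from the unit to the free Harish-Chandra bimodule on $V$, for the category $\HC_q(G_I)$ defined with $\cO_q(G_I)$ as base algebra (see \cite[Section 2]{KS}).

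\subsection{Tensor products}

Let $V^\vee$ be the dual module with maps $\mathrm{coev}\colon\bu\to V^\vee\otimes V$ and $\mathrm{ev}\colon V\otimes V^\vee\to\bu$. A morphism $f\colon V\to V'$ corresponds to the function $\hat f=(\id\otimes_If)\circ\mathrm{coev}$ with values in $(V^\vee\otimes V')[0]$. Conversely, $f=(\mathrm{ev}\otimes\id)\circ(\id\otimes_I\hat f)$.

\begin{prop}\label{prop:tensor}
Let $I$ be proper, $f\colon V\to V'$ a $W_I$-equivariant morphism and $V''$ a $\U_I$-module.
\begin{enumerate}
\item If $f$ is $I$-regular along $D$, so is $\id_{V''}\otimes_If$.
\item The morphism $f$ is $I$-regular along all divisors in the orbit $W_ID$ if and only if $\hat f$ has no pole along any of them.
\item Suppose $f$ is $I$-regular along the orbits $W_I(Dq^{2\nu})$ for all weights $\nu$ of $V''$. Then $f\otimes_I\id_{V''}$ is $I$-regular along $D$.
\end{enumerate}
\end{prop}
\begin{proof}
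If $D$ lies in no wall of $\Phi_I$, all three statements hold because $(F^I)^{\pm1}$ has no pole along $D$, by Proposition \ref{prop:levi}. So let $D$ lie in such a wall. Part (1) follows from $(\id\otimes_If)_M=1\otimes f_M$. By (1) and the two formulas above, it suffices to prove (2) and (3) for $V=\bu$ and $f=\hat f$.

The function $f$ is a matrix coefficient of $f_M$, which gives one direction of (2). We prove the other direction together with (3), of which it is the case $V''=\bu$. Assume that $f$ has no pole along the orbits listed in (3), and let $y=(x,\hbar)$ be a general point of $D$. Then $f$ is holomorphic near the orbits of the points $xq^{2\nu}$. By Proposition \ref{prop:traces} it is there a finite sum $\sum_j g_j\Tr(\varphi_jx_I)$ with invariant holomorphic coefficients $g_j$. Put $N=V''\otimes M^I_x$. Then
\[(f\otimes_I\id_{V''})_M=\sum_j u_{\varphi_j}\circ g_j^N,\]
where $g_j^N$ acts on the summands $M^I_{xq^{2\nu}}$ of $N$ by $g_j(xq^{2\nu})$.

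It remains to see that $g_j^N$ is holomorphic near $y$. The operators $u_{\id_L}$ on $N$ commute and are holomorphic, and they act on Verma modules by the characters of the modules $L$. Finitely many characters embed $H/W_I$ in an affine space. So $g_j$ is a holomorphic function of $\hbar$ and these characters near the finitely many relevant points. The holomorphic functional calculus, applied on each weight space of $N$, proves the claim.
\end{proof}

\section{Elliptic Harish-Chandra bimodules}

In this section we define the elliptic category, determine its local structure and compute its classical limit.

\subsection{Definition}

\begin{defn}
A \defterm{locally free elliptic Harish-Chandra bimodule} $P$ consists of a $\U_I$-module $P_I$ and a rational isomorphism $\phi_I\colon P_\emptyset\to P_I$ in $\cM$ for every proper $I\subset\hI$, with $\phi_\emptyset=\id$. We require that for $J\subset I$ the transition map $\phi_I\phi_J^{-1}$ be $W_J$-equivariant, and that it and its inverse be $J$-regular along all $J$-admissible divisors.
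\end{defn}

We call the $\phi_I$ \emph{frames}. The frame $\phi_{\{i\}}$ transports $A_i$ to $P_\emptyset$, and any frame $\phi_I$ with $i\in I$ gives the same operator. Each braid relation involves a proper subset $\{i,j\}$. Hence the braid group of $\Wa$ acts on meromorphic functions with values in $P_\emptyset$, and $\Wa$ acts on morphisms.

\begin{defn}
A \defterm{morphism} $P\to Q$ over an open subset of $\fc\times T$ is a $\Wa$-equivariant morphism $f\colon P_\emptyset\to Q_\emptyset$ over its preimage such that $\phi_If\phi_I^{-1}$ is $I$-regular along every $I$-admissible divisor, for every proper $I$. Morphisms form a sheaf $\cHom(P,Q)$ on $\fc\times T$.
\end{defn}

\begin{example}
A loop module $V$ defines an object $\bV$ with $\bV_I=V$ and $\phi_I=\id$. This is a functor.
\end{example}

\begin{example}
Fix a positive integer $m$ divisible by all coefficients of the coroot $-\alpha_0^\vee$. For each proper $I$ choose $\chi_I\in\Lambda$ with $\langle\chi_I,\alpha_i^\vee\rangle=m\delta_{i0}$ for $i\in I$, and with $\chi_\emptyset=0$. The trivial modules with frames $\phi_I=x^{\chi_I}$ define an object $\cO(1)$. Morphisms $\bu\to\cO(1)$ are invariant theta functions of level $m$. They form an ample line bundle $\cO_\fc(1)$ \cite{Looijenga}.
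\end{example}

\begin{prop}\label{prop:monoidal}
Locally free elliptic Harish-Chandra bimodules form a rigid monoidal category, with
\[(P\otimes Q)_I=P_I\otimes Q_I,\qquad \phi_I^{P\otimes Q}=F^I\circ(\phi^P_I\boxtimes\phi^Q_I),\]
and with $\boxtimes$ as the tensor product of morphisms. For a local morphism $f$, the morphism $\id_Q\boxtimes f$ is defined wherever $f$ is. The morphism $f\boxtimes\id_Q$ is defined at $x$ if $f$ is defined at $xq^{2\nu}$ for all weights $\nu$ of $Q$.
\end{prop}
\begin{proof}
The set of $J$-admissible divisors is stable under $W_J$ and under shifts. So by Proposition \ref{prop:tensor}, the equivariant morphisms that are $J$-regular along these divisors are closed under $\otimes_J$. If $\psi^P,\psi^Q$ are the transition maps from $J$ to $I$, the transition map of $P\otimes Q$ is
\[F^I(F^J)^{-1}\circ(\psi^P\otimes_J\psi^Q).\]
It has the required properties by Proposition \ref{prop:levi} and (W3). Associativity of the tensor product is the cocycle identity for $F^I$. In the frame $I$ the operation $\boxtimes$ becomes $\otimes_I$, so the statements on morphisms also follow from Proposition \ref{prop:tensor}.

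The module $P_I^\vee$ is dual to $P_I$ in $\cM$, and hence to $P_\emptyset$. Uniqueness of duals gives frames $P_\emptyset^\vee\to P_I^\vee$. Read in the frame $J$, the evaluation and coevaluation of $P_I$ are composites of module maps, of $(F^I(F^J)^{-1})^{\pm1}$, and of $(\psi^P)^{\pm1}$ tensored with an identity. So $P_I^\vee$ and $P_J^\vee$ are two duals of $P_J$ in the monoidal category of equivariant $J$-regular morphisms. The transition map is the canonical isomorphism between them, so it lies in this category. Duals on the other side are treated in the same way.
\end{proof}

Let $\cP_T$ be the full subcategory generated by the objects $\bV$ and $\cO(1)$ under direct sums, tensor products and duals. We write $\cP_\hbar$ for $\cP_{\{\hbar\}}$. All these operations commute with specialization from $S$ to $\hbar\neq0$. We put $P(n)=P\otimes\cO(1)^{\otimes n}$, so that $\cHom(P,Q(n))=\cHom(P,Q)\otimes\cO_\fc(n)$.

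\subsection{Local structure}

The definition of a morphism imposes a condition in every frame. The main point is that these conditions agree with one another. Let $f$ be an equivariant meromorphic morphism $\bu\to P$. For proper $I$ and $I$-admissible $D$, consider the condition
\[C(I,D):\quad \phi_If\text{ has no pole along any divisor in }W_ID.\]
By Proposition \ref{prop:tensor}(2), $f$ is a morphism of bimodules exactly when all these conditions hold.

Since the frames are rational, there is a bound $n_0$ such that all $\phi_I^{\pm1}$ and all $A_i^{\pm1}$ on the modules $P_I$ have their poles on walls of index $|n|\leq n_0$. Call a divisor \emph{ordinary} if it lies in no such wall.

\begin{lm}\label{lm:consistent}
The condition $C(I,D)$ depends only on the orbit $\Wa D$. For ordinary $D$ it says that $f$ has no pole along $D$.
\end{lm}
\begin{proof}
The set of ordinary divisors is $\Wa$-stable, and all frames and all $A_w$ are invertible along them. This settles the ordinary case.

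Otherwise $D$ lies in a wall of $\Phi_I$. After translating by $W_I$ we may assume that it lies in an $\alpha_i$-wall with $i\in I$. If $w\in W_I$ and $w\alpha_i>0$, then (W1), applied to a reduced expression, shows that $A_w$ is invertible along $\alpha_i$-walls. So $C(I,D)$ holds if and only if $\phi_If$ has no pole along $D$ and $s_iD$. By Proposition \ref{prop:tensor}(2) this means that $\phi_If$ is $\{i\}$-regular along these two divisors. The transition map is $\{i\}$-regular and invertible there. Hence $C(I,D)$ is equivalent to $C(\{i\},D)$.

It remains to show that $C(\{i\},D)$ is equivalent to $C(\{j\},wD)$ whenever $w\alpha_i=\pm\alpha_j$. Replacing $w$ by $ws_i$, we may assume that $w\alpha_i=\alpha_j$. If $w\in W_I$ for a proper $I$ containing $i$, both conditions are equivalent to $C(I,D)$.

The general case reduces to this one by an argument of Deodhar \cite{Deodhar}. For $G=\mathrm{SL}_2$ the equation $w\alpha_i=\alpha_j$ forces $w=1$. Otherwise suppose $w\neq1$, and choose $a$ with $w\alpha_a<0$. The set $I=\{i,a\}$ is proper. Write $w=w'u$ with $u\in W_I$ and with $w'\alpha_i$, $w'\alpha_a$ positive. Then $u\neq1$. The root $u\alpha_i$ is a nonnegative combination of $\alpha_i$ and $\alpha_a$, and $w'$ maps it to a simple root. So $u\alpha_i$ is simple. As $w'$ is shorter than $w$, we conclude by induction on length.
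\end{proof}

\begin{thm}\label{thm:local}
Suppose $I$ is adapted to a point $y\in H\times T$. Near the image of $y$, the frame $\phi_I$ gives an isomorphism
\[\cHom(P,Q)\cong\Gamma_I(P_I^\vee\otimes Q_I).\]
In particular $\cHom(P,Q)$ is coherent and $\cHom(\bu,\bu)=\cO_{\fc\times T}$. For $T=S$ the sheaf $\cHom(P,Q)$ is flat over $S$ and commutes with specialization to any $\hbar\neq0$.
\end{thm}
\begin{proof}
By rigidity we may assume $P=\bu$. The stabilizer of $y$ lies in $W_I$. So $(H/W_I)\times T\to\fc\times T$ is a local isomorphism at $y$, and $\Wa$-equivariant meromorphic functions near $\Wa y$ are the same as $W_I$-equivariant ones near $W_Iy$.

Walls of bounded index are locally finite. So there is a neighborhood of $W_Iy$ in which every divisor is either ordinary or $I$-admissible. By Lemma \ref{lm:consistent}, $f$ is a morphism if and only if $\phi_If$ has no pole along any of these divisors, that is, if and only if $\phi_If$ is holomorphic. The other statements follow from Lemma \ref{lm:adapted} and Proposition \ref{prop:traces}.
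\end{proof}

\subsection{Classical limit}

Attach to $\bV$ the vector bundle $\cV$ on $G_E$, and to $\cO(1)$ the line bundle $\chi^*\cO_\fc(1)$. An object $P$ of $\cP_S$ is built from these objects by sums, tensor products and duals. Let $P_0$ be the vector bundle obtained by the same operations.

\begin{thm}\label{thm:classical}
Restriction to $\hbar=0$ defines isomorphisms
\[\cHom(P,Q)\big|_{\hbar=0}\xrightarrow{\ \sim\ }\chi_*\cHom(P_0,Q_0)\]
compatible with composition and tensor products.
\end{thm}
\begin{proof}
The pullback of $P_0$ along $H\to G_E$ is the trivial bundle with fiber $P_\emptyset|_{\hbar=0}$. In the chart $[G_I/G_I]$ the bundle $P_0$ is associated with the $G_I$-module $P_I|_{\hbar=0}$, and the two descriptions are related over $H$ by $\phi_I|_{\hbar=0}$. Indeed, this holds for $\bV$ and $\cO(1)$ by construction. It passes to tensor products and duals because $F^I=1$ at $\hbar=0$.

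Morphisms of bimodules have no pole along $\hbar=0$, so they restrict to functions on $H$. Morphisms of vector bundles are also determined by their pullbacks to $H$, since regular semisimple bundles are dense. We compare these two sheaves of functions near a point $(x,0)$ with an adapted subset $I$. In the frame $\phi_I$, the sheaf $\chi_*\cHom(P_0,Q_0)$ is generated by the covariants $G_I\to P_I^\vee\otimes Q_I$, by Section \ref{sect:bundles}. By Theorem \ref{thm:local} and Proposition \ref{prop:traces}, the sheaf $\cHom(P,Q)|_{\hbar=0}$ maps isomorphically onto the same sheaf of functions. Composition is pointwise, and $\boxtimes$ becomes the pointwise tensor product at $\hbar=0$.
\end{proof}

\begin{remark}
Let $g$ be a local function on $\fc$. The endomorphism $g\boxtimes\id_P-\id_P\boxtimes g$ acts in weight $\mu$ by $g(xq^{2\mu})-g(x)$. Its first-order term in $\hbar$ is, up to a constant, the action on $P_0$ of the infinitesimal automorphism that corresponds to $dg$ under Serre duality and the invariant form. So the deformation follows the usual $1$-shifted symplectic form on $\Bun_G(E)$.
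\end{remark}

\subsection{The abelian category}

Let $\cP_0$ be the full subcategory of vector bundles on $G_E$ of the form $P_0$. Fix any $\hbar\in S$. A morphism $P'\to P$ in $\cP_\hbar$ is a \defterm{cover} if it has a right inverse locally on $\fc$. A linear presheaf $N$ on $\cP_\hbar$ is \defterm{negligible} if every element of every $N(P)$ is killed by some cover of $P$.

\begin{thm}\label{thm:abelian}
Negligible presheaves form a localizing subcategory, and Day convolution descends to the quotient
\[\HC^\el_\hbar(G)=\{\text{presheaves on }\cP_\hbar\}/\{\text{negligible presheaves}\}.\]
This category is generated by the specializations of objects of $\cP_S$. There is a monoidal equivalence $\HC_0^\el(G)\cong\QCoh(G_E)$.
\end{thm}
\begin{proof}
Covers are closed under composition. They are closed under tensoring with an object on either side, by Proposition \ref{prop:monoidal}: for the right side, choose right inverses near the finitely many shifted points. For $\hbar=0$ this is clear.

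Covers can also be pulled back. Let $P'\to P$ be a cover and $Q\to P$ a morphism. The map of coherent sheaves $\cHom(Q,P')\to\cHom(Q,P)$ is surjective. By GAGA and Serre vanishing, for $n\gg0$ every morphism $Q(-n)\to P$ lifts to $P'$. Generating sections of $\cO_\fc(n)$ then give a cover $Q(-n)^{\oplus r}\to Q$ whose composite with $Q\to P$ factors through $P'$. It follows that negligible presheaves form a localizing subcategory.

Convolution with an object $Q$ is the exact functor $N\mapsto N(Q^\vee\otimes-)$. It preserves negligible presheaves. Indeed, given a cover of $Q^\vee\otimes P$, tensor it with $Q$ and pull it back along the coevaluation $P\to Q\otimes Q^\vee\otimes P$. The result is a cover $P'\to P$ such that $Q^\vee\otimes P'\to Q^\vee\otimes P$ factors through the given cover. The same holds on the other side. Every presheaf is a cokernel of a map between sums of objects, so convolution with any presheaf preserves isomorphisms modulo negligible presheaves. Hence convolution descends \cite{Day}.

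Let $\hbar\neq0$ and $P\in\cP_\hbar$. Each $P_I$ is a summand of a loop module $V$ defined over $\cA$. By Theorem \ref{thm:local}, $P$ is locally a summand of $\bV$. By compactness of $\fc$ and ampleness, $P$ has a cover by a finite sum of objects $\bV(-n)$. This proves generation.

Let $\hbar=0$. The stabilizer of a closed point of $G_E$ is a reductive subgroup of some $G_I$, so each of its irreducible representations occurs in the fiber of some $\cV$. Since $\chi_*$ is exact and $\cO_\fc(1)$ is ample, the bundles $\cV(-n)$ generate $\QCoh(G_E)$. Exactness of $\chi_*$ also shows that the covers in $\cP_0$ are precisely the epimorphisms of bundles. The Gabriel--Popescu theorem \cite{Lowen} now identifies $\QCoh(G_E)$ with $\HC^\el_0(G)$. The equivalence is monoidal, because it extends the monoidal inclusion of $\cP_0$ by colimits.
\end{proof}

\section{Elliptic dynamical quantum groups}

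In this section we fix $\hbar\neq0$, construct parabolic restriction and relate it to the elliptic quantum group.

\subsection{Parabolic restriction}

We have $\Bun_H^0(E)=H/Q^\vee\times\mathrm{B}H$. Let $\HC^\el_\hbar(H)^\gen$ be the category of $\Lambda$-graded meromorphic vector bundles on $H/Q^\vee$, with the tensor product $\boxtimes$. Explicitly, its objects are objects of $\cM$ together with a meromorphic lift of the translation action of $Q^\vee$.

The braid group of $\Wa$ contains Bernstein's lattice $Q^\vee$, which lifts the translations. Its action on $P_\emptyset$ preserves weights and so defines an object $\res^\gen(P)$ of this category.

\begin{thm}\label{thm:res}
The functor $\res^\gen\colon\cP_\hbar\to\HC^\el_\hbar(H)^\gen$ is faithful and monoidal, and it lifts to objects equivariant under the affine braid group. Equivariant morphisms $\res^\gen(P)\to\res^\gen(Q)$ are precisely the rational sections of $\cHom(P,Q)$.
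\end{thm}
\begin{proof}
The functor is faithful by definition. By (W3) the operator $A_i$ of $P\otimes Q$ is $A_i\boxtimes A_i$, which gives the monoidal structure and its compatibility with the braid group. An equivariant meromorphic germ becomes holomorphic in an adapted frame after multiplication by an invariant function. By Theorem \ref{thm:local}, equivariant morphisms are therefore the meromorphic sections of $\cHom(P,Q)$. These are rational by GAGA.
\end{proof}

By the proof of Theorem \ref{thm:classical}, at $\hbar=0$ this functor becomes pullback along $\Bun^0_H(E)\to G_E$ at the generic point. There the map $\Bun^0_B(E)\to\Bun^0_H(E)$ is an isomorphism, so it is the functor defined by the correspondence of the introduction.

\begin{prop}\label{prop:periodic}
For a loop module $V$ the operator $\vartheta$ of \eqref{eq:ABRR} is an isomorphism from the bimodule of $V$ to the bimodule of $V(p^{-1})$.
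\end{prop}
\begin{proof}
Write $\vartheta=\vartheta_I\,p^{-\xi_I}$, where $\vartheta_I$ acts in weight $\mu$ by $x_I^{-\mu}q^{-(\mu,\mu)}$. The constant operator $p^{-\xi_I}$ is an isomorphism of $\U_I$-modules $V\to V(p^{-1})$. The operator $\vartheta_I$ is $W_I$-equivariant. The map $(\vartheta_I)_M$ is the ratio of the quantum Casimir operators of $V\otimes M^I_x$ and $M_x^I$, so it is regular and invertible.
\end{proof}

\subsection{Fusion of loop modules}

From now on $|q|\neq1$. For loop modules $V,V'$, the universal $R$-matrix on $V(z)\otimes V'$ converges near $z=0$ and extends to a generically invertible meromorphic function $\cR(z)$ on $\C$ \cite{KSo,EM}. Call the pair $(V,V')$ \defterm{non-resonant} if $\cR(z)$ is holomorphic and invertible at $z=p^n$ for all $n\geq1$. For a given pair this excludes countably many $p$.

\begin{thm}\label{thm:felder}
\leavevmode
\begin{enumerate}
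\item For a non-resonant pair, the affine fusion operator $F_{V,V'}(x,1)$ is an isomorphism in $\cP_\hbar$ from $\bV\otimes\bV'$ to the bimodule of $V\otimes V'$.
\item Let $\cC$ be a monoidal category of loop modules in which all pairs are non-resonant. These isomorphisms make $V\mapsto\bV$ a monoidal functor $\cC\to\cP_\hbar$.
\item Let $V,V'$ be any loop modules. For $z$ outside a countable set, the intertwiner $\check\cR(z)\colon V(z)\otimes V'\to V'\otimes V(z)$ given by the $R$-matrix induces an isomorphism in $\cP_\hbar$ between the two tensor products of the corresponding bimodules. Its parabolic restriction is the elliptic dynamical $R$-matrix
\begin{equation}\label{eq:exchange}
F_{V',V}(x,z^{-1})^{-1}\,\check\cR(z)\,F_{V,V'}(x,z).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Rewrite \eqref{eq:ABRR} as
\begin{equation}\label{eq:difference}
F(x,z)=(1\otimes\vartheta)^{-1}\,\cR_0(pz)^{-1}F(x,pz)\,(1\otimes\vartheta).
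\end{equation}
Let $F=\sum F_nz^n$ and let $x$ vary in a compact set. For large $n$ this equation expresses $F_n$ through the earlier coefficients, without new denominators. It gives a bound
\[\|F_n\|\leq C|p|^n\sum_{a\geq1}r^{-a}\|F_{n-a}\|\]
with constants $C,r>0$. So, after clearing the denominators of finitely many coefficients, $F$ is a convergent series of holomorphic functions. Iterating \eqref{eq:difference} extends $F$ meromorphically to $H\times\C$. The same argument applies to $F^{-1}$. The polar divisors of $F^{\pm1}$ have the form $D\times\C$ or $H\times\{z_0\}$, where in the second case $\cR^{\pm1}$ has a pole at some $p^nz_0$ with $n\geq1$.

In the frame $I$, the map $F$ in (1) reads $F(F^I)^{-1}$. Let $D$ be $I$-admissible, and consider any matrix coefficient that occurs in the definition of $I$-regularity along $D$ for this map or its inverse. By Proposition \ref{prop:levi}, its Laurent coefficients at $z=0$ have no pole along $D$. Since the series converges, the function itself has no pole along $D\times\C$. By non-resonance we may set $z=1$. Equivariance is (W3). This proves (1).

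The cocycle identity for three modules $V(z_1),V'(z_2),V''(z_3)$ holds for power series in $z_1/z_2$ and $z_2/z_3$. The argument above, with a holomorphic parameter, continues all four factors meromorphically. So the identity holds at $z_1=z_2=z_3=1$, which proves (2).

For $z$ outside a countable set, both pairs $(V(z),V')$ and $(V',V(z))$ are non-resonant and $\check\cR(z)$ is invertible. Then (3) follows from (1).
\end{proof}

The composite of the functor in (2) with $\res^\gen$ is the forgetful functor with the affine fusion operator as its monoidal structure. This is the fiber functor that defines the elliptic dynamical quantum group, and \eqref{eq:exchange} is its $R$-matrix \cite{FR,JKOS,ES}.

\subsection{Full faithfulness}

\begin{thm}\label{thm:full}
Fix $q$ with $|q|\neq1$. Let $\cC$ be a rigid monoidal full subcategory of loop modules with countably many isomorphism classes. For all $p$ outside a countable set, $\cC\to\cP_\hbar$ is a fully faithful monoidal functor.
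\end{thm}
\begin{proof}
Excluding countably many $p$, we may assume that $\hbar\in S$ and that all pairs in $\cC$ are non-resonant. By Theorem \ref{thm:felder} and rigidity, it suffices to show that morphisms $f\colon\bu\to\bV$ are constant invariant vectors.

Such an $f$ is an equivariant function $H\to V[0]$. It has no pole off the walls or along the walls of simple roots. Any other wall is moved to one of the latter by an element $w$ for which $A_w$ is invertible along it. So $f$ is holomorphic.

We first show that $f$ is a Laurent polynomial. Choose a translate $K$ of the compact torus in $H$ on which $\log|x^\beta|\notin\Z\log|q|$ for all roots $\beta$. The numbers $\log|x^\beta|$ form a discrete set, and by (W4) the operators $A_i$ on $V[0]$ are bounded at $t=0$ and $t=\infty$. So they are uniformly bounded on the orbit $\Wa K$. Therefore $\|f\|\leq C^{\ell(w)+1}$ on $wK$ for a constant $C$. The length of the translation by $\mu\in Q^\vee$ grows linearly in $|\mu|$. The Cauchy estimates on the tori $p^\mu K$ then show that only finitely many Laurent coefficients of $f$ are nonzero.

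Now bound the degree of $f$. Equivariance becomes a finite system of linear equations with coefficients in $\C[p^{\pm1}]$. Outside finitely many values of $p$, its solution space has the same dimension as over $\C(p)$. A solution over $\C(p)$, with denominators cleared, is a Laurent polynomial with exponents in $\Lambda\oplus\Z\delta$. By Lemma \ref{lm:rankone} its Newton polytope is stable under every $s_i$. The only finite $\Wa$-orbits in $\Lambda\oplus\Z\delta$ are the points of $\Z\delta$, so the solution does not depend on $x$. By the same lemma its components $f_m$ with $m>0$ vanish for every $i$. It is therefore killed by all $E_i$ and $F_i$.

So for each module and each degree bound, all but finitely many $p$ admit only the constant invariant solutions. Taking the union over degree bounds and over modules in $\cC$ gives a countable exceptional set.
\end{proof}

\end{document}
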